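\documentclass[reqno,12pt]{amsart}
\usepackage[margin={2cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ec}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal mass blow-up from the virial identity]
{Minimal mass blow-up on a star graph\\ from the virial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Genoud, Le Coz and Royer proved that the focusing quintic Schr\"odinger equation on a star graph with an attractive vertex has, at every energy, a radial solution of minimal mass whose gradient blows up like $|t|^{-2/3}$. We give a short proof of their theorem. The scale of the solution is read off from its variance, so the equations for the modulation parameters are just the conservation of energy and the virial identity. The profile is the ground state plus one correction, and two scalar differential inequalities control the remainder.
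\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting and main result}

Let $\Gc$ be the metric graph made of $N\ge1$ half-lines with a common endpoint $0$. We study the equation
\begin{equation}\label{eq:nls}
iu_t+u_{xx}-\gamma\delta u+|u|^4u=0\qquad\text{on }\Gc,
\end{equation}
in which $\gamma\in\R$ is the strength of a point interaction at the vertex. Its flow preserves
\[
E_\Gc(u)=\frac12\|u_x\|_{L^2(\Gc)}^2+\frac\gamma2|u(0)|^2-\frac16\|u\|_{L^6(\Gc)}^6,
\qquad
M_\Gc(u)=\frac12\|u\|_{L^2(\Gc)}^2 .
\]
A \emph{radial} function is one that has the same restriction to every edge. The ground state on the line,
\[
Q(x)=3^{1/4}\sech^{1/2}(2x),\qquad -Q''+Q-Q^5=0,
\]
defines a radial function $Q_\Gc$ by restriction to $[0,\infty)$. Radial solutions of mass less than $M_\Gc(Q_\Gc)$ are global \cite{GLR}. The main theorem of Genoud, Le Coz and Royer \cite[Theorem~1.1]{GLR} says that this threshold is attained by a blow-up solution when the vertex is attractive. Our purpose is to give a simpler proof of it, in the following form.

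\begin{theorem}\label{th:main}
Let $\gamma<0$ and $E^\star\in\R$. For some $t_0<0$, equation~\eqref{eq:nls} has a radial solution $u\in C([t_0,0),H^1(\Gc))$ with
\[
M_\Gc(u)=M_\Gc(Q_\Gc),\qquad E_\Gc(u)=E^\star,
\]
such that, as $t\to0^-$,
\[
\|u_x(t)\|_{L^2(\Gc)}=\frac{C_\gamma}{|t|^{2/3}}+O(1),
\qquad
C_\gamma=\pi\Big(\frac{\sqrt3\,\pi N}{8}\Big)^{1/2}\Big(\frac{N}{576\,|\gamma|}\Big)^{1/3}.
\]
Moreover $\|xu(t)\|_{L^2(\Gc)}=O(|t|^{2/3})$, so all the mass concentrates at the vertex.
\end{theorem}

\subsection{Minimal mass blow-up solutions}

For the unperturbed mass-critical equation on $\R^d$, the pseudo-conformal symmetry turns the standing wave into a solution blowing up at speed $|t|^{-1}$. Merle \cite{Me93} showed, with the help of the virial identity, that there is no other blow-up at minimal mass. A general method for equations without this symmetry was found by Rapha\"el and Szeftel \cite{RaSz11}. One builds an accurate approximate profile, modulates it, bounds the remainder with a mixed energy--virial functional, and concludes by a compactness argument going back to \cite{Me90}.

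Le Coz, Martel and Rapha\"el \cite{LeMaRa16} carried the profile to arbitrary order and obtained new blow-up speeds for a double power nonlinearity. Matsui (see e.g.\ \cite{Ma21}) streamlined their argument by working in the virial space. For an inhomogeneous nonlinearity, Fan and Wang \cite{FaWa24} showed that a second order profile suffices if the functional of \cite{RaSz11} is suitably modified.

\subsection{Star graphs}

We refer to \cite{No14} for background on Schr\"odinger equations on graphs. The virial identity with a point interaction was proved in \cite{LFFKS} on the line and in \cite{GoOh20} on star graphs. The case $N=2$ of the blow-up theorem is stated by Tang and Xu \cite{TaXu24}; see \cite[Section~1.4]{GLR} for a discussion of their proof. Both \cite{TaXu24} and \cite{GLR} follow the scheme of \cite{LeMaRa16}, and we know of no other proof. Buratti, Genoud and Georgiev \cite{BuGeGe26} recently constructed a non-radial minimal mass solution by a fixed point argument. It blows up inside an edge at speed $|t|^{-1}$, a regime in which the vertex is negligible.

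\subsection{Main novelty of the proof}

In \cite{GLR}, the profile is expanded to high order in two parameters, inside the domain of an operator that changes with time. The parameters are selected by the implicit function theorem and compared with a model dynamical system. The remainder is estimated by differentiating a nonlinear functional along solutions of weighted $H^2$ regularity. None of these steps is needed here, for the following reasons.

First, we \emph{define} the scale by $\lambda=\|xu\|_{L^2}/\|xQ\|_{L^2}$ and the quadratic phase by $b=\lambda\lambda_t$. The conservation of energy and the virial identity then become exact equations for $b$ and $\lambda$.

Second, these two equations already contain the energy estimate. An explicit polynomial in $b$ and $\lambda$, completed by one linear term, is equivalent to the linearized energy of the remainder minus a multiple of its variance. This quantity is almost decreasing (Lemma~\ref{lem:energy}).

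Third, the variance of the remainder satisfies a linear differential inequality with a small explicit coefficient (Lemma~\ref{lem:variance}). This is why the profile can stop at the first order, $Q+\lambda\zeta$. Apart from the conservation laws and the virial identity, the main estimates use the equation only through its pairing with three fixed functions.

Several ingredients are borrowed. Measuring the width of a wave by its variance is the classical method of moments \cite{VPT71}. The function $\zeta$ is, up to a change of scale, the first order term of the profile of \cite{GLR}. Lemma~\ref{lem:variance} uses a linearized version of Banica's device of multiplying by a phase \cite{Ba04}. The passage to the limit follows \cite{Me90,RaSz11}. The only results quoted without proof are the Cauchy theory with the virial identity (Proposition~\ref{prop:cauchy}) and three spectral facts about $Q$ from \cite{We85}.

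\subsection{Organization of the paper and notation}

Section~\ref{sec:outline} reduces the problem to the line, states the intermediate propositions and deduces Theorem~\ref{th:main} from them. Section~\ref{sec:lin} recalls what is needed about the linearization at $Q$. The propositions are proved in Sections~\ref{sec:profile} to~\ref{sec:uniform}.

Unless $\Gc$ is indicated, functions are even and defined on $\R$. We write $\|\cdot\|$ for the norm of $L^2(\R)$, $(f,g)=\re\int f\bar g$, and $f_1=\re f$, $f_2=\im f$. We set
\[
\Sigma=\{f\in H^1: yf\in L^2\},\qquad
J(f)=\im\int y\bar f f_y\diff y,\qquad
\Lambda f=\tfrac12f+yf_y,\qquad I=\|yQ\|^2 .
\]
The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $N$, $\gamma$ and $E^\star$.

\section{Outline of the proof}\label{sec:outline}

\subsection{Functional setting on the star graph}

The energy space of~\eqref{eq:nls} consists of the functions that are $H^1$ on each edge and continuous at the vertex. The equation means that $iu_t=E_\Gc'(u)$ in the dual of this space. Put
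\[
\mu=-\frac{2\gamma}{N}>0,\qquad \Ec=\frac{2E^\star}{N},
\]
and consider on the line
\begin{equation}\label{eq:line}
iu_t+u_{xx}+\mu\delta u+|u|^4u=0,
\end{equation}
with energy
\[
E(u)=E_0(u)-\frac\mu2|u(0)|^2,\qquad E_0(u)=\frac12\|u_x\|^2-\frac16\|u\|_{L^6}^6 .
\]
Copying an even solution of~\eqref{eq:line} on each edge gives a radial solution of~\eqref{eq:nls}. Indeed, testing~\eqref{eq:nls} against $\phi$ amounts, up to the factor $N/2$, to testing~\eqref{eq:line} against the even extension of the average of the components of $\phi$. The mass, the energy and the squared $L^2$ norms are also multiplied by $N/2$.

Since~\eqref{eq:line} is invariant under $u(t)\mapsto\bar u(-t)$, it suffices to construct an even solution on an interval $(0,T]$, with $\|u\|=\|Q\|$ and $E(u)=\Ec$, that blows up at the right speed as $t\to0^+$.

\subsection{Cauchy problem}

We use the following result; the numbering is that of the arXiv version of \cite{LFFKS}.

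\begin{proposition}[{\cite[Propositions~2 and~6]{LFFKS}}]\label{prop:cauchy}
Every datum in $H^1$ gives rise to a unique maximal solution of~\eqref{eq:line}, continuous in $H^1$ and $C^1$ in $H^{-1}$. The quantities $\|u\|$ and $E(u)$ are conserved, and $\|u_x\|\to\infty$ at any finite endpoint of the interval of existence. If the datum is in $\Sigma$, then $V(t)=\|xu(t)\|^2$ is finite and of class $C^2$, and
\begin{equation}\label{eq:virial}
V_t=4J(u),\qquad V_{tt}=16E(u)+4\mu|u(t,0)|^2 .
\end{equation}
\end{proposition}

Evenness is preserved, by uniqueness. The continuity of $V$ shows that a solution with datum in $\Sigma$ is continuous in $\Sigma$. Finally, two solutions $u,\tilde u$ bounded by $K$ in $L^\infty$ satisfy
\begin{equation}\label{eq:L2}
\Big|\frac{\mathrm d}{\mathrm dt}\|u-\tilde u\|^2\Big|\lesssim K^4\|u-\tilde u\|^2,
\end{equation}
because the linear part of~\eqref{eq:line} is symmetric.

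\subsection{Change of variables}

For $\lambda>0$ and $b,\theta\in\R$, we write
\begin{equation}\label{eq:lens}
u(x)=\lambda^{-1/2}e^{i(\theta+by^2/4)}v(y),\qquad y=\frac x\lambda .
\end{equation}
If $v\in\Sigma$, then $\|u\|=\|v\|$, $\|xu\|=\lambda\|yv\|$, and
\begin{equation}\label{eq:formulas}
J(u)=J(v)+\frac b2\|yv\|^2,\qquad
\lambda^2\|u_x\|^2=\|v_y\|^2+bJ(v)+\frac{b^2}4\|yv\|^2 .
\end{equation}

\subsection{Blow-up profile}

The Hessian of $E_0+\frac12\|\cdot\|^2$ at $Q$ is the real bilinear form
\[
B(f,g)=(f_y,g_y)+(f,g)-\int Q^4(5f_1g_1+f_2g_2)\diff y,\qquad B(f):=B(f,f).
\]
The blow-up speed will be determined by the constant
\begin{equation}\label{eq:alpha}
\alpha=\frac{2\mu Q(0)^2}{I}.
\end{equation}
Our profile is $Q+\lambda\zeta$, where $\zeta$ is given by the next proposition, proved in Section~\ref{sec:profile}.

\begin{proposition}[Blow-up profile]\label{prop:profile}
\begin{enumerate}
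\item[(i)] There exist a real function $\zeta\in H^1$ and $\sigma\in\R$ such that $(\zeta,Q)=(\zeta,y^2Q)=0$ and
\begin{equation}\label{eq:zeta}
B(\zeta,\phi)=\mu Q(0)\re\phi(0)+\frac\alpha4(y^2Q,\phi)+\sigma(Q,\phi),\qquad\phi\in H^1 .
\end{equation}
On $(0,\infty)$, the functions $\zeta,\zeta',\zeta''$ are $O(e^{-y/2})$.
\item[(ii)] For small $\nu>0$ there is a real function $v_\nu\in\Sigma$ with
\[
\|v_\nu\|=\|Q\|,\qquad\|yv_\nu\|^2=I,\qquad\|v_\nu-Q-\nu\zeta\|_{H^1}\lesssim\nu^2 .
\]
\end{enumerate}
\end{proposition}

\subsection{Modulation parameters}

Let $u$ be a solution of~\eqref{eq:line} in $\Sigma$ with $\|u\|=\|Q\|$ and $E(u)=\Ec$. We set
\begin{equation}\label{eq:parameters}
\lambda=\sqrt{\frac VI},\qquad b=\lambda\lambda_t=\frac{V_t}{2I},\qquad
z=\int\lambda^{1/2}u(t,\lambda y)e^{-iby^2/4}Q(y)\diff y .
\end{equation}
On an interval where $z\ne0$, we take for $\theta$ a continuous argument of $z$, and we define $v(t)$ by~\eqref{eq:lens}. The subscript $s$ stands for the derivative $\lambda^2\partial_t$; thus $\lambda_s=b\lambda$. The following identities are checked in Section~\ref{sec:modulation}.

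\begin{proposition}[Modulation parameters]\label{prop:modulation}
On such an interval, $\lambda,b,\theta$ are of class $C^1$, and
\begin{equation}\label{eq:constraints}
\|v\|=\|Q\|,\qquad\|yv\|^2=I,\qquad J(v)=0,\qquad(v,iQ)=0 .
\end{equation}
With $m(t)=\frac\mu2|v(t,0)|^2$, we have
\begin{equation}\label{eq:laws}
\frac I8b^2=\lambda^2\Ec+\lambda m-E_0(v),\qquad
\frac I4b_s=2\lambda^2\Ec+\lambda m .
\end{equation}
If $\phi\in H^1$ and $\phi,\phi_y$ decay exponentially, then
\begin{equation}\label{eq:weak}
(iv,\phi)_s=(v_y,\phi_y)-(|v|^4v,\phi)+\theta_s(v,\phi)
-\frac{b^2-b_s}4(y^2v,\phi)-\mu\lambda\re\big(v(t,0)\bar\phi(0)\big).
\end{equation}
\end{proposition}

\subsection{Proof of the main theorem}

For small $\nu>0$, define $b_\nu>0$ by
\[
\frac I8b_\nu^2=\nu^2\Ec+\frac\mu2\nu v_\nu(0)^2-E_0(v_\nu).
\]
This is possible because the right-hand side equals $\frac\mu2Q(0)^2\nu+O(\nu^2)$, by~\eqref{eq:taylor2} below. Let $u_\nu$ be the solution of~\eqref{eq:line} with
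\[
u_\nu(0,x)=\nu^{-1/2}e^{ib_\nu x^2/(4\nu^2)}v_\nu(x/\nu).
\]
As $v_\nu$ is real, $J(v_\nu)=0$. Hence~\eqref{eq:formulas} and~\eqref{eq:virial} give $\|u_\nu\|=\|Q\|$, $E(u_\nu)=\Ec$, $\lambda(0)=\nu$ and $b(0)=b_\nu$. Since $z(0)=(v_\nu,Q)>0$, we may take $\theta(0)=0$, so that $v(0)=v_\nu$. We define the remainder $h$ and a constant $a$ by
\[
v=Q+\lambda\zeta+h,\qquad a=\tfrac32\sqrt{2\alpha}.
\]
The core of the proof is the next statement, established in Section~\ref{sec:uniform}.

\begin{proposition}[Uniform estimates]\label{prop:uniform}
There is $T\in(0,1]$ such that, for every small $\nu>0$, the solution $u_\nu$ exists on $[0,T]$ and $z$ does not vanish there. On this interval, $\lambda\le1$ and, uniformly in $\nu$,
\begin{gather}
|b|\lesssim\lambda^{1/2},\qquad\|h\|_{H^1}\lesssim\lambda^{5/4},\qquad\|yh\|\lesssim\lambda^{3/4},\label{eq:unif-h}\\
\tfrac12at\le\lambda^{3/2}-\nu^{3/2}\le2at,\qquad
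\big|\lambda^{3/2}-\nu^{3/2}-at\big|\lesssim\lambda t .\label{eq:unif-lambda}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Propositions~\ref{prop:profile}, \ref{prop:modulation} and~\ref{prop:uniform}]
Take $\nu_n\to0$ and write $u_n=u_{\nu_n}$, with parameters $\lambda_n,b_n,\theta_n$. For $t\in(0,T]$, split $u_n(t)=U_n(t)+r_n(t)$, where $U_n$ and $r_n$ are the images of $Q+\lambda_n\zeta$ and $h_n$ under~\eqref{eq:lens}. By~\eqref{eq:formulas} and~\eqref{eq:unif-h},
\begin{equation}\label{eq:split}
\|\partial_xU_n\|=\frac{\|Q'\|}{\lambda_n}+O(1),\qquad\|\partial_xr_n\|\lesssim\lambda_n^{1/4}.
\end{equation}
Together with~\eqref{eq:unif-lambda}, this gives $\|u_n(t)\|_{H^1}\lesssim t^{-2/3}$. Also $\|xu_n(t)\|=\sqrt I\lambda_n(t)\lesssim1$.

The embedding $\Sigma\subset L^2$ is compact. Up to a subsequence, $u_n(T)$ thus converges in $L^2$ to an element of $\Sigma$. Let $u$ be the solution taking this value at time $T$. By~\eqref{eq:L2} and Gronwall's lemma, $u_n(t)\to u(t)$ in $L^2$ at each $t\in(0,T]$ where $u$ is defined. The convergence is also weak in $H^1$, so $\|u(t)\|_{H^1}\lesssim t^{-2/3}$. Therefore $u$ exists on all of $(0,T]$, and $\|u\|=\|Q\|$.

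Fix $t\in(0,T]$. Along a subsequence depending on $t$, the parameters $\lambda_n,b_n,e^{i\theta_n}$ converge. By~\eqref{eq:unif-lambda}, the limit $\lambda$ of $\lambda_n$ is comparable to $t^{2/3}$ and satisfies $\lambda^{3/2}=at+O(t^{5/3})$, whence
\[
\lambda^{-1}=(at)^{-2/3}+O(1).
\]
Moreover $U_n$ converges strongly in $H^1$, and $r_n$ converges weakly. So~\eqref{eq:split} yields
\begin{equation}\label{eq:rate}
\|u_x(t)\|=\|Q'\|(at)^{-2/3}+O(1),\qquad
\limsup_{n\to\infty}\|\partial_x(u_n-u)(t)\|\lesssim t^{1/6}.
\end{equation}
By Fatou's lemma, $\|xu(t)\|\le\sqrt I\lambda\lesssim t^{2/3}$.

It remains to identify the energy. By interpolation, $u_n(t)\to u(t)$ in $L^2\cap L^\infty$, so only the kinetic term can be lost in the limit:
\[
\Ec-E(u)=\frac12\lim_{n\to\infty}\|\partial_x(u_n-u)(t)\|^2=O(t^{1/3}).
\]
The left-hand side does not depend on $t$, hence $E(u)=\Ec$.

Reversing time and returning to the graph gives the theorem, with $C_\gamma=\sqrt{N/2}\,\|Q'\|a^{-2/3}$. The stated value follows from $Q(0)^2=\sqrt3$, $\|Q'\|^2=\sqrt3\pi/4$ and $I=\sqrt3\pi^3/32$, which give $a^2=576|\gamma|/(N\pi^3)$.
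\end{proof}

\section{Linearized operators}\label{sec:lin}

We have $B(f)=\langle L_+f_1,f_1\rangle+\langle L_-f_2,f_2\rangle$, where
\[
L_+=-\partial_y^2+1-5Q^4,\qquad L_-=-\partial_y^2+1-Q^4 .
\]
Direct computations show that
\begin{equation}\label{eq:algebra}
L_+\Lambda Q=-2Q,\qquad L_-(y^2Q)=-4\Lambda Q,\qquad(\Lambda Q,Q)=0,\qquad(\Lambda Q,y^2Q)=-I .
\end{equation}
If $v=Q+\eps$ with $\|\eps\|_{H^1}\le1$, the equation of $Q$ and Taylor's formula give
\begin{equation}\label{eq:taylor1}
(v_y,\phi_y)+(v,\phi)-(|v|^4v,\phi)=B(\eps,\phi)+O\big(\|\eps\|_{H^1}^2\|\phi\|\big).
\end{equation}
If in addition $\|v\|=\|Q\|$, then, because $E_0(Q)=0$,
\begin{equation}\label{eq:taylor2}
E_0(v)=\tfrac12B(\eps)+O\big(\|\eps\|_{H^1}^3\big).
\end{equation}

We quote from \cite[Section~2]{We85} the following facts on $L^2(\R)$: $L_-$ is nonnegative with kernel $\R Q$; $L_+$ is nonnegative on $Q^\perp$; and $\ker L_+=\R Q'$. They have a well-known consequence, whose proof we recall.

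\begin{lemma}\label{lem:coercive}
There is $c>0$ such that every even $f\in H^1$ satisfies
\[
B(f)\ge c\|f\|_{H^1}^2-c^{-1}\big[(f,Q)^2+(f,y^2Q)^2+(f,iQ)^2\big].
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of $H^1$ norm one along which $\limsup B\le0$ and the three scalar products tend to $0$. The potential term in $B$ is weakly continuous. Hence a weak limit $f$ is nonzero, is orthogonal to $Q$, $y^2Q$ and $iQ$, and has $B(f)\le0$. The quoted facts force $f_2=0$, and show that $f_1$ minimizes the form of $L_+$ on $Q^\perp$. Then $L_+f_1\in\R Q$, and since $f_1$ is even, $f_1\in\R\Lambda Q$. As $(\Lambda Q,y^2Q)\ne0$, we get $f=0$, a contradiction.
\end{proof}

\section{Construction of the profile}\label{sec:profile}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
(i) By Lemma~\ref{lem:coercive}, $B$ is coercive on the space $Y$ of real even $H^1$ functions orthogonal to $Q$ and $y^2Q$. The Lax--Milgram theorem provides $\zeta\in Y$ with $B(\zeta,\phi)=\mu Q(0)\phi(0)$ for all $\phi\in Y$. Consequently, for some $k,\sigma\in\R$,
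\[
B(\zeta,\phi)=\mu Q(0)\re\phi(0)+k(y^2Q,\phi)+\sigma(Q,\phi),\qquad\phi\in H^1 .
\]
Take $\phi=\Lambda Q$. By~\eqref{eq:algebra}, the left-hand side is $-2(\zeta,Q)=0$ and the right-hand side is $\frac\mu2Q(0)^2-kI$. Thus $k=\alpha/4$.

On $(0,\infty)$ we have $-\zeta''+\zeta=g$, where $g=5Q^4\zeta+ky^2Q+\sigma Q=O(e^{-y/2})$. So $\zeta$ differs from $\frac12\int_0^\infty e^{-|y-x|}g(x)\diff x$ by a multiple of $e^{-y}$, and the decay follows.

(ii) Let $\psi=Q+\nu\zeta$. By orthogonality, $\|\psi\|^2=\|Q\|^2+O(\nu^2)$ and $\|y\psi\|^2=I+O(\nu^2)$. Set
\[
v_\nu(y)=q^{1/2}\frac{\|Q\|}{\|\psi\|}\,\psi(qy),\qquad
q=\frac{\|y\psi\|\,\|Q\|}{\|\psi\|\,\|yQ\|}=1+O(\nu^2).
\]
This function has the required norms. The bounds on $\zeta,\zeta',\zeta''$ on each half-line give $\|v_\nu-\psi\|_{H^1}\lesssim\nu^2$.
\end{proof}

\section{Modulation}\label{sec:modulation}

\begin{proof}[Proof of Proposition~\ref{prop:modulation}]
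Since $V$ is positive and of class $C^2$, the functions $\lambda$ and $b$ are $C^1$. The first two identities in~\eqref{eq:constraints} come from the mass and the definition of $\lambda$. The third follows from~\eqref{eq:formulas} and $J(u)=V_t/4=Ib/2$. The fourth is the definition of $\theta$. In view of~\eqref{eq:formulas}, the first equation in~\eqref{eq:laws} now says that $E(u)=\Ec$. The second one is~\eqref{eq:virial}, because $b_s=\lambda^2V_{tt}/(2I)$.

Let $\Phi(t)$ be the image of $\phi$ under~\eqref{eq:lens}, and suppose for the moment that $\theta$ is any $C^1$ function. Then $\Phi$ is continuous in $H^1$ and $C^1$ in $L^2$. Hence $(iv,\phi)=(iu,\Phi)$ is $C^1$, with time derivative $\langle iu_t,\Phi\rangle+(iu,\Phi_t)$. The choice $\theta=0$ and $\phi=Q,iQ$ shows that $z$ is $C^1$, and so is its argument. Using~\eqref{eq:line} and $\lambda_s=b\lambda$, we find
\begin{align*}
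(iv,\phi)_s={}&\Big(v_y+\frac{ib}2yv,\ \phi_y+\frac{ib}2y\phi\Big)
-\mu\lambda\re\big(v(t,0)\bar\phi(0)\big)-(|v|^4v,\phi)\\
&-b(iv,\Lambda\phi)+\theta_s(v,\phi)+\frac{b_s-2b^2}4(y^2v,\phi).
\end{align*}
After an integration by parts, the first term equals $(v_y,\phi_y)+b(iv,\Lambda\phi)+\frac{b^2}4(y^2v,\phi)$. This is~\eqref{eq:weak}.
\end{proof}

\section{Uniform estimates}\label{sec:uniform}

We now prove Proposition~\ref{prop:uniform}.

\subsection{Bootstrap argument}

For the solution $u_\nu$, put
\[
\eps=v-Q=\lambda\zeta+h,\qquad w=\|y\eps\|^2 .
\]
The constraints~\eqref{eq:constraints} and the orthogonality properties of $\zeta$ give
\begin{equation}\label{eq:orth}
(h,Q)=(\eps,Q)=-\tfrac12\|\eps\|^2,\qquad
(h,y^2Q)=(\eps,y^2Q)=-\tfrac12w,\qquad(h,iQ)=0 .
\end{equation}
In particular, by Proposition~\ref{prop:profile}(ii),
\begin{equation}\label{eq:initial}
\|h(0)\|_{H^1}+w(0)\lesssim\nu^2 .
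\end{equation}

Let $\lambda_0>0$ be small and let $\nu\le\lambda_0/2$. Denote by $[0,\tau)$ the largest interval on which $u_\nu$ exists, $z\neq0$, and
\begin{equation}\label{eq:boot}
\lambda<\lambda_0,\qquad\|h\|_{H^1}<\lambda,\qquad w<\lambda^{5/4}.
\end{equation}
By~\eqref{eq:initial}, $\tau>0$. All the estimates below hold on $[0,\tau)$, with constants independent of $\nu$ and $\lambda_0$. We first note that~\eqref{eq:boot} and~\eqref{eq:orth} imply
\begin{equation}\label{eq:basic}
\|\eps\|_{H^1}\lesssim\lambda,\qquad
\|yh\|^2=w+O(\lambda^2),\qquad
|(h,Q)|+|(h,y^2Q)|\lesssim\lambda^{5/4}.
\end{equation}

\subsection{Modulation estimates}

Let $m_0=\frac\mu2Q(0)^2=\alpha I/4$. Then $m=m_0+O(\lambda)$, and $E_0(v)=O(\lambda^2)$ by~\eqref{eq:taylor2}. So~\eqref{eq:laws} gives
\begin{equation}\label{eq:b}
b^2=2\alpha\lambda+O(\lambda^2),\qquad b_s=\alpha\lambda+O(\lambda^2).
\end{equation}
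Thus $b$ never vanishes, and $b(0)>0$. It follows that $b$ is comparable to $\lambda^{1/2}$ and that $\lambda$ is increasing.

\begin{lemma}\label{lem:mod}
The quantities $p=(ih,\zeta)$ and $w$ are of class $C^1$, and
\begin{equation}\label{eq:pw}
p_s=B(h,\zeta)+O(\lambda^2),\qquad w_s=4J(h)+O(\lambda^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be one of the functions $Q$, $\zeta$, $iy^2Q$. By~\eqref{eq:b} and~\eqref{eq:zeta}, the last two terms of~\eqref{eq:weak} add up to
\[
-\lambda\Big[\frac\alpha4(y^2Q,\phi)+\mu Q(0)\re\phi(0)\Big]+O(\lambda^2)
=-\lambda B(\zeta,\phi)+\sigma\lambda(Q,\phi)+O(\lambda^2).
\]
With~\eqref{eq:taylor1}, equation~\eqref{eq:weak} becomes
\[
(iv,\phi)_s=B(h,\phi)+(\theta_s-1)(v,\phi)+\sigma\lambda(Q,\phi)+O(\lambda^2).
\]
For $\phi=Q$, the left-hand side vanishes and $(v,Q)\ge\frac12\|Q\|^2$, so $\theta_s-1=O(\lambda)$. For the other two choices, $(Q,\phi)=0$ and $(v,\phi)=O(\lambda)$, so that
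\[
(iv,\phi)_s=B(h,\phi)+O(\lambda^2).
\]
When $\phi=\zeta$, this is the first estimate. When $\phi=iy^2Q$, we have $(iv,\phi)=I-\frac12w$ by~\eqref{eq:orth}, and $B(h,\phi)=-4(h_2,\Lambda Q)$ by~\eqref{eq:algebra}. Hence $w_s=8(h_2,\Lambda Q)+O(\lambda^2)$. Finally, since $Q+\lambda\zeta$ is real, an integration by parts gives
\[
0=J(v)=J(h)-2\big(h_2,\Lambda(Q+\lambda\zeta)\big)=J(h)-2(h_2,\Lambda Q)+O(\lambda^2).\qedhere
\]
\end{proof}

\subsection{An almost monotone quantity}

\begin{lemma}\label{lem:energy}
We have $B(h)\le\frac\alpha4\lambda w+C\lambda^{5/2}$.
\end{lemma}

\begin{proof}
Consider the polynomial
\[
F=\lambda^2\Ec-\frac I8b^2+\lambda m_0 .
\]
The two equations~\eqref{eq:laws} and $\lambda_s=b\lambda$ give the exact identities
\begin{equation}\label{eq:F}
F=E_0(v)-\lambda(m-m_0),\qquad F_s=-b\lambda(m-m_0).
\end{equation}
By~\eqref{eq:zeta} with $\phi=\eps$, and by~\eqref{eq:orth},
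\begin{equation}\label{eq:m}
m-m_0=\mu Q(0)\re\eps(t,0)+O(\lambda^2)=B(\zeta,\eps)+\frac\alpha8w+O(\lambda^2).
\end{equation}
We correct $F$ by setting
\[
G=F+\tfrac12B(\zeta)\lambda^2+b\lambda p .
\]
Insert~\eqref{eq:taylor2} and~\eqref{eq:m} in the first identity of~\eqref{eq:F}, and complete the square using $h=\eps-\lambda\zeta$. Since $b\lambda p=O(\lambda^{5/2})$, we obtain
\begin{equation}\label{eq:G}
G=\tfrac12B(h)-\frac\alpha8\lambda w+O(\lambda^{5/2}).
\end{equation}
Next, $B(\zeta,\eps)=\lambda B(\zeta)+B(\zeta,h)$. So the second identity of~\eqref{eq:F}, together with~\eqref{eq:m} and~\eqref{eq:pw}, yields
\begin{align*}
G_s&=-b\lambda\big[m-m_0-\lambda B(\zeta)-p_s\big]+(b_s+b^2)\lambda p\\
&=-\frac\alpha8b\lambda w+O(\lambda^3).
\end{align*}
The first term is nonpositive, and $\lambda^3\lesssim b\lambda^{5/2}=\frac25(\lambda^{5/2})_s$. Therefore $G\le G(0)+C\lambda^{5/2}$. By~\eqref{eq:G} and~\eqref{eq:initial}, $|G(0)|\lesssim\nu^{5/2}\le\lambda^{5/2}$. Using~\eqref{eq:G} again gives the claim.
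\end{proof}

\subsection{Variance of the remainder}

\begin{lemma}\label{lem:variance}
We have $w\lesssim\lambda^{3/2}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:coercive} to $f=e^{-iby^2/6}h$. Since $|f-h|\le by^2|h|/6$, the scalar products of $f$ with $Q$, $y^2Q$ and $iQ$ differ from those of $h$ by $O(\lambda^{3/2})$. By~\eqref{eq:orth} and~\eqref{eq:basic}, they are all $O(\lambda^{5/4})$, so $B(f)\ge-C\lambda^{5/2}$.

For the same reason, the potential terms in $B(f)$ and $B(h)$ differ by $O(b\|h\|^2)=O(\lambda^{5/2})$. Also $\|f\|=\|h\|$, and $\|f_y\|^2$ is given by~\eqref{eq:formulas} with $b$ replaced by $-2b/3$. Thus
\[
-C\lambda^{5/2}\le B(h)-\frac23bJ(h)+\frac19b^2\|yh\|^2 .
\]
Now use Lemma~\ref{lem:energy}, the relation $\|yh\|^2=w+O(\lambda^2)$, and $\frac\alpha4\lambda=\frac18b^2+O(\lambda^2)$. We find
\[
\frac23bJ(h)\le\Big(\frac18+\frac19\Big)b^2w+C\lambda^{5/2}.
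\]
Multiplying by $6/b$ and using~\eqref{eq:pw}, we arrive at
\[
w_s\le\frac{17}{12}bw+C\lambda^2 .
\]
The point is that $\frac{17}{12}<\frac32$. Indeed, since $\lambda_s=b\lambda$,
\[
\big(\lambda^{-17/12}w\big)_s\le C\lambda^{7/12}\lesssim\big(\lambda^{1/12}\big)_s .
\]
At $t=0$ we have $\lambda^{-17/12}w\lesssim\nu^{7/12}$ by~\eqref{eq:initial}. Integrating gives $\lambda^{-17/12}w\lesssim\lambda^{1/12}$.
\end{proof}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Lemmas~\ref{lem:energy} and~\ref{lem:variance} give $B(h)\le C\lambda^{5/2}$. By Lemma~\ref{lem:coercive}, \eqref{eq:orth} and~\eqref{eq:basic}, it follows that
\begin{equation}\label{eq:improved}
\|h\|_{H^1}\lesssim\lambda^{5/4},\qquad w+\|yh\|^2\lesssim\lambda^{3/2}.
\end{equation}
Moreover, by~\eqref{eq:b},
\[
\frac{\mathrm d}{\mathrm dt}\lambda^{3/2}=\frac32\,b\lambda^{-1/2}=a+O(\lambda).
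\]
Fix $\lambda_0\le1$ so small that this derivative lies in $[a/2,2a]$, and that~\eqref{eq:improved} implies $\|h\|_{H^1}\le\frac12\lambda$ and $w\le\frac12\lambda^{5/4}$. As $\lambda$ is increasing, \eqref{eq:unif-h} and~\eqref{eq:unif-lambda} hold on $[0,\tau)$. In particular $\tau<\infty$.

On $[0,\tau)$ we have $\|u_\nu\|_{H^1}\lesssim1/\nu$ by~\eqref{eq:formulas}, and $|z|=(v,Q)\ge\frac12\|Q\|^2$. So $u_\nu$ extends beyond $\tau$, with $z(\tau)\ne0$. The last two inequalities in~\eqref{eq:boot} are still strict at time $\tau$. By maximality, $\lambda(\tau)=\lambda_0$, and then
\[
2a\tau\ge\lambda_0^{3/2}-\nu^{3/2}>\tfrac12\lambda_0^{3/2}.
\]
The proposition follows with $T=\min\{1,\lambda_0^{3/2}/(4a)\}$.
\end{proof}

\end{document}
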